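\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\O{{\mathcal O}}\def\U{{\mathcal U}}
\def\m{{\mathfrak m}}\def\q{{\mathfrak q}}\def\KK{{\overline K}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Exceptional subvarieties for local heights]{Exceptional subvarieties for the growth of local heights along orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
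Let $f$ be a surjective self-morphism of a smooth projective variety over a number field. Matsuzawa proved that the local heights of a closed subscheme $Y$ are negligible against an ample height along an orbit, provided that $Y$ misses every highly ramified periodic subvariety. For $\dim Y>0$ he assumed Vojta's conjecture and a generic orbit. Under Vojta's conjecture, we show that genericity is unnecessary once the orbit points lying on $Y$ are discarded. For generic orbits we show that it suffices that $Y$ contain no totally periodic subvariety, and for polarized $f$ we obtain a necessary and sufficient condition. Unconditionally, we show that no hypothesis on ramification or genericity is needed when $f$ is polarized and $Y$ is a non-periodic point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is a number field, $X$ is a smooth projective geometrically irreducible variety over $K$ of dimension $N\geq1$, and $f\colon X\to X$ is a surjective morphism. Thus $f$ is finite and flat. We fix a very ample divisor $H$, a height $h=h_H\geq1$, and a finite set $S$ of places of $K$.

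\begin{que}[{\cite[Question 1.1(2)]{mat23}}]
Let $Y\subset X$ be a proper closed subscheme, and let $x\in X(K)$ have infinite orbit $O_f(x)$. When is
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\frac{\sum_{v\in S}\lambda_{Y,v}(f^n(x))}{h(f^n(x))}=0\ ?
\end{equation}
\end{que}

For maps of degree at least two on $\P^1$, Silverman proved \eqref{eq:lim} unless $Y$ contains a point that is totally invariant under an iterate \cite[Theorem E]{sil93}. Yasufuku studied $\P^N$ by means of Vojta's conjecture \cite{yas}. The work closest to ours is Matsuzawa's paper \cite{mat23}. It proves \eqref{eq:lim} when $Y$ is \emph{disjoint} from all highly ramified periodic subvarieties. This is unconditional if $\dim Y=0$. If $\dim Y>0$ it requires Vojta's conjecture and an orbit that is \emph{generic}, meaning that it meets every proper closed subset in a finite set.

Later, under the same condition on ramification, Matsuzawa treated points for rational maps and proved an unconditional statement outside a set of times of Banach density zero \cite{mat24}. In \cite{mat25} he bounded the global height $h_Y$ along generic orbits, under an inequality on dynamical degrees that fails for endomorphisms of $\P^N$. Huang and Xie have unconditional results on integral points in orbits with respect to special divisors \cite{hx}.

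We improve both main theorems of \cite{mat23}. For polarized maps and generic orbits, we determine under Vojta's conjecture exactly when \eqref{eq:lim} holds. Two proofs of Vojta's conjecture were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI; see \cite[\S1]{lev}. We do not rely on them, and we state the conjecture as a hypothesis wherever it is used.

\subsection{Arithmetic degrees}
The arithmetic degree of $x$ is the limit $\alpha_f(x)=\lim_n h(f^n(x))^{1/n}$.

\begin{prop}[{\cite[Theorem 1.1]{sano}}]\label{prop:sano}
If $\alpha=\alpha_f(x)>1$, there is an integer $l\geq0$ such that $h(f^n(x))\asymp n^l\alpha^n$ for $n\geq1$.
\end{prop}

The map $f$ is \emph{int-amplified} if $f^*A-A$ is ample for some ample $A$. It is \emph{$d$-polarized} if $f^*A\sim dA$ for some ample $A$ and an integer $d\geq2$. An endomorphism of $\P^N$ given by forms of degree $d\geq2$ is $d$-polarized. A $d$-polarized map is int-amplified, and $h(f^n(x))\asymp d^n$ along each of its infinite orbits.

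\subsection{Multiplicities}
For a scheme point $z$ of $X_\KK$, let $e_f(z)$ be the length of $\O_z/\m_{f(z)}\O_z$. We identify a subvariety with its generic point.

\begin{thm}[{Dinh, Favre, Gignac; see \cite[Lemma 4.3, Theorem 4.8]{mat23}}]\label{thm:gignac}
We have $e_{f^{s+t}}(z)=e_{f^t}(z)e_{f^s}(f^t(z))$, and the limits
\[
e_{f,+}(z)=\lim_{t\to\infty}e_{f^t}(z)^{1/t},\qquad
e_{f,-}(z)=\lim_{t\to\infty}\max_{f^t(w)=z}e_{f^t}(w)^{1/t}
\]
exist. The function $e_{f,-}$ is upper semicontinuous. Its value at $z$ is the maximum of $e_{f,+}(P)$ over the periodic subvarieties $P\ni z$, and equals $e_{f,+}(z)$ if $z$ is periodic.
\end{thm}

For $\alpha>1$, let $E_\alpha$ be the closed set $\{e_{f,-}\geq\alpha\}$. The hypothesis of \cite[Theorems 1.11, 1.16]{mat23} is that $Y\cap E_\alpha=\emptyset$ for $\alpha=\alpha_f(x)$. The actual obstruction turns out to be the following.

\begin{defn}\label{def:exc}
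A subvariety $P\subsetneq X_\KK$ is \emph{totally periodic} if $(f^r)^{-1}(P)=P$ as sets for some $r\geq1$. It is \emph{$\alpha$-exceptional} if, in addition, there is $c>0$ with
\[
\ord_P\bigl((f^{rt})^{-1}(P)\bigr)\geq c\,\alpha^{rt}\qquad\text{for all }t\geq1.
\]
Here the inverse image is scheme-theoretic, and $\ord_PZ$ is the largest $m$ such that the ideal of $Z$ lies in $\m_P^m$.
\end{defn}

\subsection{Main theorems}
For $\epsilon>0$ put
\[
B_\epsilon(Y)=\Bigl\{z\in X(K)\setminus Y\ \Big|\ \sum_{v\in S}\lambda_{Y,v}(z)\geq\epsilon h(z)\Bigr\}.
\]
The sets $O_f(x)\cap B_\epsilon(Y)$ are all finite exactly when \eqref{eq:lim} holds along the $n$ with $f^n(x)\notin Y$. For the remaining $n$ the quotient is infinite. There are only finitely many of them if $\dim Y=0$ or if the orbit is generic.

Our first theorem is unconditional.

\begin{thm}\label{thm:point}
Let $x\in X(K)$ with $\alpha=\alpha_f(x)>1$, and let $y\in X(\KK)$. Suppose that $O_f(x)\cap B_\epsilon(y)$ is infinite for some $\epsilon>0$.
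\begin{enumerate}
\item There are points $z_0=y,z_1,z_2,\dots$, all defined over one number field, with $f(z_{t+1})=z_t$ and $e_{f^t}(z_t)\gg\alpha^t$.
\item If $f$ is int-amplified, then $y$ is periodic and $e_{f,+}(y)\geq\alpha$.
\item If $O_f(x)\cap B_\epsilon(y)$ is Zariski dense, then $y$ is totally periodic.
\end{enumerate}
\end{thm}

Part (1) implies $y\in E_\alpha$, which is \cite[Theorem 1.11]{mat23}. By (2), on $\P^N$ the limit \eqref{eq:lim} holds for every map of degree at least two, every infinite orbit and every non-periodic point $y$.

\begin{cor}\label{cor:border}
Suppose that $N\geq2$, that $f$ is $d$-polarized, and that $O_f(x)$ is Zariski dense. Then \eqref{eq:lim} holds for every point $y$ with $e_{f,-}(y)\leq d$.
\end{cor}

\begin{rmk}
In \cite[Question 5.12]{mat23} it is asked whether \eqref{eq:lim} can fail for a dense orbit with $N\geq2$ when $e_{f,-}(y)=\alpha_f(x)>1$, or at least when $e_{f,-}(y)<\deg f$. Corollary~\ref{cor:border} excludes the first possibility for polarized maps. Theorem~\ref{thm:point}(3) excludes the second for generic orbits with $\alpha_f(x)>1$.
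\end{rmk}

We turn to $Y$ of any dimension. The next theorem needs neither a generic nor a dense orbit.

\begin{thm}\label{thm:all}
Assume Vojta's conjecture. Let $\alpha>1$, and let $Y\subset X$ be a proper closed subscheme satisfying one of the following:
\begin{enumerate}
\item[(a)] $Y\cap E_\alpha=\emptyset$;
\item[(b)] $f$ is int-amplified and $Y\cap E_\alpha$ is a finite set of non-periodic points.
\end{enumerate}
Then the following hold for every $\epsilon>0$.
\begin{enumerate}
\item If $x\in X(K)$ and $\alpha_f(x)=\alpha$, then $O_f(x)\cap B_\epsilon(Y)$ is finite.
\item If $f$ is $d$-polarized and $\alpha=d$, then $f^{n_0}(X(K))\cap B_\epsilon(Y)$ is finite for some $n_0$.
\end{enumerate}
\end{thm}

Case (a) of (1) removes the genericity assumption from \cite[Theorem 1.16]{mat23}. It also shows that the sets proved to be non-dense in \cite[Theorems 1.18, 1.19]{mat23} are finite. Part (2) gives uniformity in the starting point.

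\begin{cor}
Assume Vojta's conjecture. Let $f$ be $d$-polarized, and let $D$ be an ample effective divisor satisfying {\rm (a)} or {\rm (b)} with $\alpha=d$. If $R\subset X(K)$ is a set of $(D,S)$-integral points, then $\#(O_f(x)\cap R)$ is bounded independently of $x\in X(K)$.
\end{cor}
\begin{proof}
On $R$ we have $\sum_{v\in S}\lambda_{D,v}=h_D+O(1)$, so $R\setminus B_\epsilon(D)$ is finite for small $\epsilon$. Hence $R\cap f^{n_0}(X(K))$ is finite for some $n_0$. An orbit has at most $n_0$ points outside $f^{n_0}(X(K))$.
\end{proof}

Our last theorem makes no assumption on $Y$.

\begin{thm}\label{thm:crit}
Assume Vojta's conjecture. Let $Y\subset X$ be a proper closed subscheme, and let $x\in X(K)$ have Zariski dense orbit and $\alpha=\alpha_f(x)>1$. Consider the following statements.
\begin{enumerate}
\item[(i)] For some $\epsilon>0$, we have $\sum_{v\in S}\lambda_{Y,v}(f^n(x))\geq\epsilon h(f^n(x))$ for all $n$ in an infinite arithmetic progression.
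\item[(ii)] For some $\epsilon>0$, the set $O_f(x)\cap B_\epsilon(Y)$ is Zariski dense.
\item[(iii)] For some $v\in S$, the orbit has an accumulation point in $X(K_v)$ lying on an $\alpha$-exceptional subvariety $P\subset Y_\KK$.
\end{enumerate}
Then {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}. If $f$ is polarized, the three are equivalent.
\end{thm}

Every infinite subset of a generic orbit is dense. So Silverman's theorem extends to all dimensions in the following form.

\begin{cor}\label{cor:generic}
Assume Vojta's conjecture, and let $O_f(x)$ be generic with $\alpha_f(x)>1$. If $Y$ contains no totally periodic subvariety, then \eqref{eq:lim} holds. If $f$ is polarized, then \eqref{eq:lim} holds if and only if {\rm (iii)} fails.
\end{cor}

We also obtain a sharp form of \cite[Corollary 1.23]{mat23}.

\begin{cor}[Dynamical Lang--Siegel for $\P^N_\Q$]
Assume Vojta's conjecture. Let $f$ be a $d$-polarized endomorphism of $\P^N_\Q$, let $D$ be the hyperplane where the first coordinate vanishes, and let $x\in\P^N(\Q)$ have infinite orbit. Write $f^n(x)=(a_0(n):\dots:a_N(n))$ with coprime integers, and put
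\[
r_n=\frac{\log|a_0(n)|}{\log\max_i|a_i(n)|}.
\]
\begin{enumerate}
\item If $D\cap E_d$ is finite and contains no periodic point, then $r_n\to1$ along the $n$ with $a_0(n)\neq0$.
\item If the orbit is generic, then $r_n\to1$ if and only if no accumulation point of the orbit in $\P^N(\R)$ lies on a $d$-exceptional subvariety of $D$.
\end{enumerate}
\end{cor}
\begin{proof}
With the standard heights, $1-r_n=\lambda_{D,\infty}(f^n(x))/h(f^n(x))$ for large $n$. Apply Theorem~\ref{thm:all} and Corollary~\ref{cor:generic}.
\end{proof}

\begin{rmk}
We do not prove Corollary~\ref{cor:generic} for all dense orbits. The dynamical Mordell--Lang conjecture predicts that dense orbits are generic. Example~\ref{ex:dml} shows that cases of this conjecture would be involved even if one discarded the $n$ with $f^n(x)\in Y$.
\end{rmk}

\noindent{\bf Idea of the proofs.}
Suppose that the points $f^{n_j}(x)$ are very close to $Y$. Along an ultrafilter, the points $f^{n_j-t}(x)$ become generic in a subvariety $V_t$ and define a valuation of its function field, with centre $W_t$. We apply Diophantine approximation on $V_t$, where exceptional sets are automatically avoided, with constants that do not depend on $V_t$. The resulting inequalities restrict the backward orbit $(W_t)$.

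Pulling $Y$ back by $f^t$ is the method of \cite{sil93,mat23}, and we use log canonical thresholds as in \cite[Proposition 7.15]{mat23}. Ultrafilter limits of local heights are standard in the theory of globally valued fields \cite{gvf}. Our use of the subspace theorem follows \cite{fw,mr}. Backward chains of curves were combined with the theorems of Siegel and Northcott to produce periodic points in \cite[\S8]{xie} and \cite{yz}. Definition~\ref{def:exc} is modelled on the exceptional set of Favre and Jonsson \cite{fj}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:val} constructs the valuations. Section~\ref{sec:dio} applies the subspace theorem to them, and Section~\ref{sec:mult} contains two geometric lemmas. Theorem~\ref{thm:point} and Corollary~\ref{cor:border} are proved in Section~\ref{sec:point}. Theorems~\ref{thm:all} and~\ref{thm:crit} are proved in Section~\ref{sec:sub}, where Vojta's conjecture enters.

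\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item A \emph{subvariety} is an integral closed subscheme of $X_\KK$.
\item Absolute values on $K$ are normalized as in \cite{bg,mat23}, so that global heights are sums of local ones. We fix an extension of each of them to $\KK$, with completion $\C_v$.
\item Local heights are taken non-negative, and $\lambda_{Y,v}=\infty$ on $Y$.
\item Constants implied by $\ll$ and $\gg$ are positive and independent of $t$.
\end{itemize}

\section{Local heights and valuations}\label{sec:val}

We use the standard properties of local heights \cite{bg,sil87}. Let $Z$ be a closed subscheme of a projective variety over $\KK$ with homogeneous coordinates $T_l$. If forms $s_i$ of degree $m$ generate $\mathcal I_Z(m)$, then
\begin{equation}\label{eq:locht}
\lambda_{Z,v}=\min_i\max_l\bigl(-\log|s_i/T_l^m|_v\bigr)+O(1).
\end{equation}

\begin{defn}
Let $Y\subset X_\KK$ be a proper closed subscheme and $\alpha>1$. An \emph{approximation to $Y$ of rate $\alpha$} consists of points $u_j\in X(K)$, integers $n_j\to\infty$, a place $v$, and a non-principal ultrafilter $\U$ on the indices $j$, subject to the following conditions. For $t\in\Z$ and large $j$ put $x_{j,t}=f^{n_j-t}(u_j)$ and $h_j=h(x_{j,0})$. We require that $x_{j,0}\notin Y$, that $h_j\to\infty$, and that
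\[
\lim_\U\frac{\lambda_{Y,v}(x_{j,0})}{h_j}>0,\qquad
\lim_\U\frac{h(x_{j,t})}{h_j}\ll\alpha^{-t}\quad(t\in\Z).
\]
\end{defn}

Fix an approximation. ``Almost all $j$'' will mean all $j$ in some member of $\U$. For a $\Q$-divisor $L$ on $X$ put $\gamma_t(L)=\lim_\U h_L(x_{j,t})/h_j$. This is linear in $L$, and
\begin{equation}\label{eq:gamma}
\gamma_0(H)=1,\qquad\gamma_t(H)\ll\alpha^{-t},\qquad\gamma_t((f^s)^*L)=\gamma_{t-s}(L).
\end{equation}

For $t\geq0$, let $V_t$ be the smallest closed subset of $X_\KK$ that contains $x_{j,t}$ for almost all $j$. It is irreducible because $\U$ is an ultrafilter, and it is defined over $K$ because the points are $K$-rational. Each proper closed subset of $V_t$ is avoided by $x_{j,t}$ for almost all $j$. Minimality gives $f(V_{t+1})=V_t$. So the $V_t$ have a common dimension $k$, and $k\geq1$ since $h_j\to\infty$.

For $\varphi\in\KK(V_t)^\times$ put
\[
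\nu_t(\varphi)=\lim_\U\frac{-\log|\varphi(x_{j,t})|_v}{h_j}.
\]
For almost all $j$ the numbers $\varphi(x_{j,t})$ are non-zero, lie in a fixed number field, and have height $O(h_j)$. Hence the limit is finite. Since $h_j\to\infty$, the function $\nu_t$ is a real valuation, trivial on $\KK$, even if $v$ is archimedean. Let $W_t\subset V_t$ be its centre. We have $\nu_{t+1}(f^*\varphi)=\nu_t(\varphi)$, so $f(W_{t+1})=W_t$.

For a closed subscheme $Z$ not containing $V_t$, let $\nu_t(Z)$ be the minimum of $\nu_t$ on the ideal of $Z$ in $\O_{V_t,W_t}$. Thus $\nu_t(Z)>0$ if and only if $W_t\subset Z$. Passing to the limit in \eqref{eq:locht} gives
\begin{equation}\label{eq:nu}
\nu_t(Z)=\lim_\U\lambda_{Z,v}(x_{j,t})/h_j,
\end{equation}
because $\max_l\nu_t(s_i/T_l^m)$ is attained when $T_l$ does not vanish on $W_t$. In particular,
\[
W_0\subset Y,\qquad V_0\not\subset Y.
\]

We shall also use Liouville's inequality. Let $L$ be a divisor over $K$, and let $D\sim L$ be effective, defined over a finite extension $K'$, with $V_t\not\subset D$. The sum $D'$ of the $[K':K]$ conjugates of $D$ satisfies $\lambda_{D',v}\leq h_{D'}+O(1)$ on $X(K)\setminus D'$. Therefore
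\begin{equation}\label{eq:liouville}
\nu_t(D)\leq[K':K]\,\gamma_t(L).
\end{equation}

\begin{lem}\label{lem:exist}
\begin{enumerate}
\item If $\alpha=\alpha_f(x)>1$ and $O_f(x)\cap B_\epsilon(Y)$ is infinite, there is an approximation to $Y$ of rate $\alpha$ with $u_j=x$. If this set is Zariski dense, we can arrange that $V_t=X$ for all $t$.
\item If $f$ is $d$-polarized and $f^j(X(K))\cap B_\epsilon(Y)$ is infinite for every $j$, there is an approximation to $Y$ of rate $d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Enumerate the set as $f^{n_j}(x)$ with $n_j$ increasing. For any non-principal $\U$, the condition on $\lambda_{Y,v}$ holds for some $v\in S$. The conditions on heights follow from Proposition~\ref{prop:sano}. In the dense case, the sets $\{j\mid x_{j,0}\notin Z\}$, with $Z$ proper closed, have the finite intersection property. An ultrafilter containing them is non-principal and gives $V_0=X$, hence $V_t=X$.

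(2) By Northcott's theorem we can choose $u_j$ with $f^j(u_j)\in B_\epsilon(Y)$ of height at least $j$. Put $n_j=j$. Comparison with the canonical height gives $h(x_{j,t})\leq C(d^{-t}h_j+1)$ with $C$ independent of $j$ and $t$. Choose $\U$ and $v$ as before.
\end{proof}

\section{Diophantine approximation}\label{sec:dio}

\begin{thm}[{Subspace theorem \cite[Theorem 7.2.2]{bg}}]\label{thm:subspace}
Let $s_1,\dots,s_M$ be linearly independent linear forms in $M$ variables over $\KK$, let $v$ be a place of $K$, and let $\eta>0$. Then all $w\in\P^{M-1}(K)$ outside a finite union of hyperplanes satisfy
\[
\sum_{i=1}^M\log\frac{\max_l|w_l|_v}{|s_i(w)|_v}\leq(M+\eta)h_{\O(1)}(w).
\]
\end{thm}

(To allow coefficients in $\KK$, apply the usual statement over a Galois extension containing them, with conjugate forms at the places above $v$.)

We write $e(\q)$ for the Samuel multiplicity of an ideal $\q$ of finite colength in a local ring.

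\begin{prop}\label{prop:subspace}
Fix an approximation, and suppose that $W_t$ is a closed point $z$. Let $\q\subset\O_{V_t,z}$ be $\m_z$-primary, and let $L$ be an ample divisor on $X$. Then
\[
\nu_t(\q)^k\,(L^k\cdot V_t)\leq3\cdot2^k\,e(\q)\,\gamma_t(L)^k.
\]
\end{prop}
\begin{proof}
Define $\rho>0$ by $3e(\q)\rho^k=L^k\cdot V_t$. For an integer $\ell$ put $m=\lceil\rho\ell\rceil$ and $M=h^0(V_t,\ell L)$. As $\ell\to\infty$, the colength of $\q^m$ is asymptotic to $e(\q)m^k/k!$, hence to $M/3$. So for large $\ell$ there is a basis $s_1,\dots,s_M$ of $H^0(V_t,\ell L)$ over $\KK$, at least half of whose members lie in $\q^m$ at $z$.

Embed $V_t$ in $\P^{M-1}$ over $K$ by $|\ell L|$. The image lies in no hyperplane, so Theorem~\ref{thm:subspace} applies to $x_{j,t}$ for almost all $j$. Divide by $h_j$, use \eqref{eq:nu}, and let $\eta\to0$. We get
\[
\frac M2\,\rho\ell\,\nu_t(\q)\leq\sum_i\nu_t(\operatorname{div}s_i)\leq M\ell\,\gamma_t(L).
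\]
Thus $\rho\,\nu_t(\q)\leq2\gamma_t(L)$, which is the assertion.
\end{proof}

\section{Multiplicities}\label{sec:mult}

We work over $\KK$. For a closed point $z$, let $\mult_z$ denote the Samuel multiplicity of a subvariety at $z$, extended linearly to cycles. For divisors on $X$ it is the order of vanishing. We recall two facts. If $\phi\colon V'\to V$ is a finite surjective morphism of varieties and $w\in V$ is a closed point, then \cite[Example 4.3.6]{ful}
\begin{equation}\label{eq:proj}
\sum_{\phi(z)=w}e(\m_w\O_{V',z})=\deg\phi\cdot\mult_wV.
\end{equation}
If $D$ is an effective divisor on $X$ not containing a subvariety $V\ni z$, then \cite[Corollary 12.4]{ful}
\begin{equation}\label{eq:restr}
\mult_z(V\cdot D)\geq\mult_zD.
\end{equation}

\begin{lem}\label{lem:pull}
Let $\phi$ be an iterate of $f$, let $V'$ be a subvariety, and let $z\in V'$ be a closed point. Put $V=\phi(V')$ and $w=\phi(z)$.
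\begin{enumerate}
\item We have $e(\m_w\O_{V',z})\leq e_\phi(z)\mult_wV$.
\item If $D$ is an effective divisor not containing $V$, then
\[
e_\phi(V')\mult_z(V'\cdot\phi^*D)\leq e_\phi(z)\mult_w(V\cdot D).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z\ni w$ be a closed subscheme of pure dimension. Put $A=\O_{Z,w}$ and $B=\O_{\phi^{-1}(Z),z}$. Since $B$ is flat over $A$, the length of $B/\m_w^nB$ is $e_\phi(z)$ times that of $A/\m_w^nA$. Hence
\[
\mult_z[\phi^{-1}(Z)]=e(\m_zB)\leq e(\m_wB)=e_\phi(z)\mult_w[Z].
\]
The variety $V'$ is a component of the cycle $\phi^*[V]=[\phi^{-1}(V)]$, with coefficient $e_\phi(V')$. Samuel multiplicities are additive over components, so $Z=V$ gives (1). For (2) we may assume $w\in D$. Take $Z=V\cap D$ and note that $[\phi^{-1}(Z)]=\phi^*[V]\cdot\phi^*D\geq e_\phi(V')\,V'\cdot\phi^*D$.
\end{proof}

\begin{lem}\label{lem:count}
Let $P\subsetneq X_\KK$ be a subvariety of dimension $p$, defined over a finite extension $K'$ of $K$. There is a constant $C_P$ with the following property. Let $L$ be a $\Q$-divisor on $X$ with $L-H$ nef, and let $m\geq1$ be an integer with $L^N>C_P\,m^N(L^p\cdot P)$. Then for some $\ell\geq1$ there is an effective divisor $D\sim\ell L$ over $K'$ with $\ord_PD\geq\ell m$.
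\end{lem}
\begin{proof}
Put $c=N-p$. Choose $b\geq1$ and sections $\xi_1,\dots,\xi_c$ of $T_X(bH)$ that span the normal space of $P$ at its generic point. For large and divisible $\ell$, let $F^i\subset H^0(X_\KK,\ell L)$ consist of the sections of order at least $i$ along $P$. This subspace is defined over $K'$.

A section in $F^i$ has order at least $i$ at every point of $P$, so its $i$-th derivative is a section of $(\operatorname{Sym}^i\Omega_X)(\ell L)|_P$. At the generic point it lies in the $i$-th symmetric power of the conormal space. Evaluating it on the monomials of degree $i$ in $\xi_1,\dots,\xi_c$ therefore gives an injection
\[
F^i/F^{i+1}\hookrightarrow H^0(P,\ell L+ibH)^{\oplus\binom{i+c-1}{c-1}}.
\]
Thus the codimension of $F^{\ell m}$ is at most
\[
\binom{\ell m+c-1}{c}h^0\bigl(P,\ell(L+mbH)\bigr)
\leq\frac{m^c(1+mb)^p(L^p\cdot P)}{c!\,p!}\,\ell^N+o(\ell^N),
\]
where we used that $L-H$ is nef. Since $h^0(X,\ell L)\sim L^N\ell^N/N!$, we can take $C_P=\binom Nc(1+b)^p$.
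\end{proof}

\section{Distance from a point along orbits}\label{sec:point}

\begin{prop}\label{prop:point}
Fix an approximation of rate $\alpha$ for which $W_0$ is a closed point $y$. Then each $W_t$ is a closed point $z_t$, the $z_t$ are defined over one number field, and $e_{f^t}(z_t)\gg\alpha^{kt}$. If $f$ is int-amplified, then $y$ is periodic and all $z_t$ lie in its cycle.
\end{prop}
\begin{proof}
The $W_t$ are points because $f$ is finite. Let $\q_t\subset\O_{V_t,z_t}$ be the ideal generated by $(f^t)^*\m_y$. Then $\nu_t(\q_t)=\nu_0(\m_y)$ is positive and independent of $t$. By Proposition~\ref{prop:subspace},
\begin{equation}\label{eq:volume}
L^k\cdot V_t\ll e(\q_t)\,\gamma_t(L)^k
\end{equation}
for all ample $L$, with a constant independent of $L$.

Take $L=H$. With \eqref{eq:gamma} and Lemma~\ref{lem:pull}(1), this gives $\alpha^{kt}\ll e(\q_t)\ll e_{f^t}(z_t)$.

Next take $L=(f^t)^*H$, so that $\gamma_t(L)=1$. If $\Delta_t$ is the degree of $V_t\to V_0$, we get $e(\q_t)\gg\Delta_t$. The conjugates of $z_t$ over $K(y)$ lie on $V_t$ above $y$ and contribute equally to \eqref{eq:proj}. Hence
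\[
[K(z_t):K(y)]\,e(\q_t)\leq\Delta_t\mult_yV_0.
\]
So the fields $K(z_t)$ have bounded degree. They form an increasing chain, which must be stationary.

If $f$ is int-amplified, then $f^*A-qA$ is ample for some ample $A$ and some rational $q>1$. Thus $q\,h_A(z_{t+1})\leq h_A(z_t)+O(1)$, and the $z_t$ have bounded height. By Northcott's theorem some point occurs infinitely often among them. That point is periodic, and its orbit contains every $z_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Take an approximation to $y$ from Lemma~\ref{lem:exist}(1). Then $W_0=\{y\}$, and Proposition~\ref{prop:point} gives (1) and (2).

For (3) we may assume $V_t=X$. Put $L=(f^t)^*H+\lceil\alpha^t\rceil H$. Then $\gamma_t(L)\ll1$, and \eqref{eq:volume} yields
\[
(\deg f)^t+\alpha^t\,H\cdot((f^t)^*H)^{N-1}\leq L^N\ll e_{f^t}(z_t)\leq(\deg f)^t.
\]
In particular $\prod_{s=1}^t(e_f(z_s)/\deg f)\gg1$. So $e_f(z_s)=\deg f$ for all large $s$.

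Let $H_t\in N^1(X)_\Q$ be the ample class with $(f^t)^*H_t=H$. The same display gives $H_t\cdot H^{N-1}\ll\alpha^{-t}$. Intersection with $H^{N-1}$ is positive on non-zero nef classes, so $H_t\to0$. For large $t$, the class $H-H_t$ is therefore ample, and so is its pull-back $(f^t)^*H-H$. This pull-back equals $f^*A-A$ for $A=\sum_{0\leq i<t}(f^i)^*H$. Thus $f$ is int-amplified.

By Proposition~\ref{prop:point}, the $z_s$ run through the cycle of $y$. Each point of this cycle has multiplicity $\deg f$, so it is the only point in its fibre. Hence $y$ is totally periodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:border}]
Suppose \eqref{eq:lim} fails. We may assume $S=\{v\}$. By Theorem~\ref{thm:point}(2), $y$ is periodic. Replace $f$ by an iterate, $d$ by the corresponding power, and $x$ by a suitable point of its orbit. The orbit stays dense, and we may assume $f(y)=y$ and $e_f(y)\leq d$.

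For $y'\in f^{-1}(y)$ we have $\m_{y'}^{e_f(y')}\subset\m_y\O_{y'}$. Since a point can be close to at most one $y'$, it follows that
\[
\lambda_{y,v}(f(z))\leq\max_{f(y')=y}e_f(y')\lambda_{y',v}(z)+C.
\]
The points $y'\neq y$ are not periodic, so $\lambda_{y',v}(f^n(x))=o(d^n)$ by Theorem~\ref{thm:point}(2). Hence $a_n=\lambda_{y,v}(f^n(x))/d^n$ satisfies $a_{n+1}\leq\max\{a_n,\eta_n\}+Cd^{-n}$ with $\eta_n\to0$. For $n\geq m$ this gives
\[
a_n\leq\max\{a_m,\ \sup_{i\geq m}\eta_i\}+2Cd^{-m}.
\]
So $a_n$ converges, and by assumption its limit is positive. Then $O_f(x)\setminus B_\epsilon(y)$ is finite for small $\epsilon$. Theorem~\ref{thm:point}(3) gives $e_f(y)=\deg f=d^N>d$, a contradiction.
\end{proof}

\section{Local heights of subschemes along orbits}\label{sec:sub}

\subsection{Vojta's conjecture}

\begin{conj}[{\cite[Conjecture 3.4.3]{vojta}}]\label{conj:vojta}
Let $X'$ be a smooth projective variety over $K$, let $E$ be a reduced simple normal crossing divisor, and let $A$ be a big divisor. For every finite set $S'$ of places and every $\eta>0$,
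\[
\sum_{v\in S'}\lambda_{E,v}+h_{K_{X'}}\leq\eta h_A+O(1)
\]
on $X'(K)$ outside a proper closed subset.
\end{conj}

We need this only for blow-ups of $\P^k$ with $k\leq N$, whereas \cite{mat23} uses blow-ups of $X$. The constant in the next proposition does not depend on the degree or the singularities of $V_t$.

\begin{prop}\label{prop:vojta}
Assume Vojta's conjecture and fix an approximation. Let $D$ be an effective divisor on $X$, defined over $K$ and not containing $V_t$. Then for every closed point $z\in W_t$,
\[
\nu_t(D)\leq(k+1)\,\gamma_t(H)\,\mult_z(V_t\cdot D).
\]
\end{prop}
\begin{proof}
Write $V=V_t$ and $\nu=\nu_t$. We may assume $W_t\subset D$, since otherwise $\nu(D)=0$.

We first project to $\P^k$. Embed $X$ in a projective space by $|H|$. Let $\Gamma$ be the closure of the union of $z$ and the lines joining $z$ to the other points of $V\cap D$. It is a cone of dimension at most $k$, and it contains the tangent cone of $V\cap D$ at $z$. Choose a linear subspace $\Lambda$ of codimension $k+1$, defined over $K$ and disjoint from $V\cup\Gamma$. Projection from $\Lambda$ is a finite surjective morphism $\pi\colon V\to\P^k$ with $\pi^*\O(1)=H|_V$. Put $G=\pi_*(V\cdot D)$, an effective divisor over $K$, and put $w=\pi(z)$.

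The span of $\Lambda$ and $z$ meets $\Gamma$ only at $z$. So $z$ is the only point of $V\cap D$ above $w$, and on each component of $V\cap D$ through $z$ the ideal $\m_w$ generates a reduction of $\m_z$. By \eqref{eq:proj},
\[
\mult_wG=\mult_z(V\cdot D).
\]
On the normalization of $V$ we have $\pi^*G=\pi^*\pi_*D\geq D$. Hence $\nu(G)\geq\nu(D)$, where $\nu$ is restricted to $\KK(\P^k)$.

Now let $\mu\colon X'\to\P^k$ be a log resolution of $G$ over $K$. Write $\mu^*G=\sum b_iE_i$ and $K_{X'/\P^k}=\sum a_iE_i$ over $\KK$, where $E=\sum E_i$ is a simple normal crossing divisor defined over $K$ and $a_i,b_i\geq0$. On $K$-points outside $E$,
\[
h_{K_{X'}}\geq-(k+1)h_{\O(1)}\circ\mu+\lambda_{K_{X'/\P^k},v}-O(1).
\]
For almost all $j$ the point $\pi(x_{j,t})$ lifts to $X'(K)$ and avoids any given proper closed subset. Apply Conjecture~\ref{conj:vojta} to these lifts, with $A=\mu^*\O(1)$ and $S'=\{v\}$. Divide by $h_j$, use \eqref{eq:nu} on $X'$, and let $\eta\to0$. The result is
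\[
\sum_i(1+a_i)\nu(E_i)\leq(k+1)\gamma_t(H).
\]
If $\nu(E_i)>0$, then $\mu(E_i)$ contains $\pi(W_t)$, hence $w$. The log canonical threshold of $G$ at $w$ is at least $1/\mult_wG$ \cite[Proposition 9.5.13]{laz}. So $b_i\leq(1+a_i)\mult_wG$ for these $i$, and
\[
\nu(D)\leq\nu(G)=\sum_ib_i\nu(E_i)\leq(k+1)\gamma_t(H)\mult_wG.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
If (1) or (2) fails, Lemma~\ref{lem:exist} provides an approximation to $Y$ of rate $\alpha$. Since $V_0\not\subset Y$, there is an effective divisor $D$ over $K$ that contains $Y$ but not $V_0$. Then $\nu_0(D)>0$.

Let $z_0\in W_0$ be any closed point, and choose $z_t\in W_t$ with $f^t(z_t)=z_0$. Proposition~\ref{prop:vojta} and Lemma~\ref{lem:pull}(2) give
\[
\nu_0(D)=\nu_t((f^t)^*D)\ll\alpha^{-t}\mult_{z_t}\bigl(V_t\cdot(f^t)^*D\bigr)\ll\alpha^{-t}e_{f^t}(z_t).
\]
Hence $e_{f,-}(z_0)\geq\alpha$, and so $W_0\subset Y\cap E_\alpha$. This contradicts (a). Under (b) it forces $W_0$ to be a non-periodic closed point, which contradicts Proposition~\ref{prop:point}.\qed

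\subsection{Proof of Theorem~\ref{thm:crit}}
The part of the orbit indexed by an infinite arithmetic progression is dense, because finitely many of its images under iterates of $f$ cover all but finitely many points of the orbit. So (i) implies (ii).

\begin{proof}[Proof that {\rm (ii)} implies {\rm (iii)}]
Take an approximation with $u_j=x$ and $V_t=X$. Let $Z$ be the reduced union of the Galois conjugates of $W_0$. Write $Z$ as the scheme-theoretic intersection of finitely many effective divisors $D_i$ over $K$. Since $\nu_t((f^t)^*D_i)=\nu_0(D_i)>0$, Proposition~\ref{prop:vojta} gives
\begin{equation}\label{eq:big}
\mult_z(f^t)^*D_i\gg\alpha^t,
\end{equation}
uniformly in $i$ and in the closed point $z\in W_t$.

\medskip
\emph{Step 1: $W_0$ is periodic.}
Let $Q_T$ be the closure of $\bigcup_{t\geq T}W_t$. These sets decrease, and $f(Q_{T+1})=Q_T$. So they stabilize at a set $Q$ with $f(Q)=Q$, and then $Q_T=Q$ for all $T$. The map $f$ permutes the irreducible components of $Q$. Choose $g=f^r$ fixing each of them, and put $\beta=\alpha^r$.

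Some component $P$ contains $W_{rt}$ for infinitely many $t$, hence for all $t$. Let $Q'\subset P$ be the closure of $\bigcup_tW_{rt}$. Then $Q=\bigcup_{0\leq i<r}f^i(Q')$, so $\dim Q'=\dim Q$ and $Q'=P$.

Suppose $W_0\neq P$. Then $\dim Z<\dim P$, so some $D_i$ does not contain $P$. The multiplicities of the fixed cycle $P\cdot D_i$ are bounded. Thus Lemma~\ref{lem:pull}(2) with $V'=V=P$, together with \eqref{eq:restr} and \eqref{eq:big}, gives
\[
e_{g^t}(z)\gg e_g(P)^t\mult_z\bigl(P\cdot(g^t)^*D_i\bigr)\gg(\beta\,e_g(P))^t
\]
for all closed points $z\in W_{rt}$. Fix $T$ and a closed point $w\in W_{rT}$. For each $t$ there is $z\in W_{r(T+t)}$ with $g^t(z)=w$, and $e_{g^t}(z)=e_{g^{T+t}}(z)/e_{g^T}(w)$. Hence $e_{g,-}(w)\geq\beta e_g(P)$. Such points $w$ are dense in $P$, so $e_{g,-}(P)\geq\beta e_g(P)$ by upper semicontinuity. But $e_{g,-}(P)=e_g(P)$ by Theorem~\ref{thm:gignac}, and $\beta>1$. This contradiction shows that $W_0=P$. For dimension reasons, $W_{rt}=P$ for all $t$.

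\medskip
\emph{Step 2: the order of vanishing along $P$.}
The $D_i$ generate $\m_P$ at the generic point of $P$. So \eqref{eq:big} gives
\[
m_t:=\ord_P\bigl((g^t)^{-1}(P)\bigr)\gg\beta^t.
\]
Put $p=\dim P$ and $c=N-p$. The number $e_g(P)^t=e_{g^t}(P)$ is at least the colength of $\m_P^{m_t}$, which is at least $m_t^c/c!$. Therefore
\begin{equation}\label{eq:eP}
e_g(P)\geq\beta^c.
\end{equation}

\emph{Step 3: $P$ is totally periodic.}
On the finite-dimensional space of $p$-cycles modulo numerical equivalence we have $g_*g^*=\deg g$. Also $g_*[P]=\deg(g|_P)[P]$. Hence
\[
g^*[P]\equiv\theta[P],\qquad\theta=\deg g/\deg(g|_P).
\]
We claim that $\theta\leq\beta^c$. Put $L_t=H+\lceil\beta^t\rceil^{-1}(g^t)^*H$. The variety $P$ is a component of a complete intersection of $c$ divisors in a multiple of $|H|$. So $aH^c-[P]$ is an effective class for some $a>0$, and
\begin{equation}\label{eq:theta}
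L_t^N\gg\beta^{-ct}\,L_t^p\cdot(g^t)^*(H^c)\gg(\theta/\beta^c)^t\,(L_t^p\cdot P).
\end{equation}

On the other hand, $\gamma_0(L_t)\ll1$ by \eqref{eq:gamma}. Let $K'$ be a field of definition of $P$, and suppose that $L_t^N>C_Pm^N(L_t^p\cdot P)$ for an integer $m\geq1$. The divisor $D\sim\ell L_t$ from Lemma~\ref{lem:count} satisfies
\[
\ell m\,\nu_0(\m_P)\leq\nu_0(D)\leq[K':K]\,\ell\,\gamma_0(L_t)
\]
by \eqref{eq:liouville}. Since $\nu_0(\m_P)>0$, this forces $m\ll1$. So $L_t^N\ll L_t^p\cdot P$, and \eqref{eq:theta} proves the claim.

The cycle $g^*[P]-e_g(P)[P]$ is effective, of degree $(\theta-e_g(P))\deg P$. By the claim and \eqref{eq:eP}, this degree is at most $0$. So the cycle vanishes, and $g^{-1}(P)=P$.

Thus $P=W_0\subset Y$ is $\alpha$-exceptional. By \eqref{eq:nu}, $\lambda_{P,v}$ is unbounded on the orbit. Since $X(K_v)$ is compact, the orbit accumulates at a point of $P$.
\end{proof}

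\begin{proof}[Proof that {\rm (iii)} implies {\rm (i)} for $d$-polarized $f$]
Let $r$ and $c$ be as in Definition~\ref{def:exc}, and put $g=f^r$ and $q=d^r$. Let $w\in P$ be the accumulation point. Embed $X$ by a large multiple of the polarization. Then $g$ is given by a tuple $F$ of forms of degree $q$ with no common zero on $X$, and the ideal sheaf of $P$ in $X$ is generated by linear forms $s_i$. Write $\|\cdot\|$ for the maximum norm at $v$. On the punctured affine cone over $X(\C_v)$, the function $\log\|F\|-q\log\|\cdot\|$ is bounded. So $\log\|F^t\|=q^t\log\|\cdot\|+O(q^t)$ there.

As $X$ is smooth, a neighbourhood of $w$ in $X(\C_v)$ has an analytic parametrization $\chi$ by the closed unit polydisc of $\C_v^N$, with $\chi(0)=w$. We regard $\chi$ as a bounded map to the cone with one coordinate equal to $1$. Then $\log\|F^t\circ\chi\|=O(q^t)$ uniformly on the polydisc.

Each function $s_i\circ F^t\circ\chi$ is thus bounded by $\exp(O(q^t))$. It vanishes at $0$ to order at least $cq^t$, because $(g^t)^*s_i$ has at least this order at every point of $P$. The Schwarz lemma, in its archimedean or non-archimedean form, gives
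\[
|s_i(F^t(\chi(u)))|_v\leq\exp(O(q^t))\,\|u\|^{cq^t}.
\]
By \eqref{eq:locht}, there is $C$ independent of $t$ and $u$ with
\[
\lambda_{P,v}\bigl(g^t(\chi(u))\bigr)\geq\bigl(c\log\|u\|^{-1}-C\bigr)q^t.
\]
Some $f^n(x)$ equals $\chi(u)$ with $c\log\|u\|^{-1}\geq C+1$. Since $P\subset Y$, we obtain $\lambda_{Y,v}(f^{n+rt}(x))\geq q^t-O(1)$. As $h(f^{n+rt}(x))\ll q^t$, statement (i) follows.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $f$ be a $d$-polarized endomorphism of $\P^N$ that extends a polynomial map of affine space. The hyperplane at infinity lies in $E_d$. So no $Y$ of positive dimension satisfies the hypothesis of \cite[Theorem 1.16]{mat23}, and no point at infinity satisfies that of \cite[Theorem 1.11]{mat23}. Corollary~\ref{cor:generic} applies to every $Y$ containing no totally periodic subvariety, and Theorem~\ref{thm:point} applies to every non-periodic point at infinity.
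\end{ex}

\begin{ex}
A totally periodic subvariety need not be exceptional (compare \cite{fj}). For $d\geq2$ let
\[
f(T_0:T_1:T_2)=(T_0T_2^{d-1}+T_1^d:T_0^d:T_2^d),\qquad y=(0:0:1).
\]
Then $f^{-1}(y)=\{y\}$, so $e_{f,-}(y)=d^2$. The differential of $f$ at $y$ has eigenvalue $1$, so $\ord_y((f^t)^{-1}(y))=1$ for all $t$. Under Vojta's conjecture, \eqref{eq:lim} therefore holds for $Y=\{y\}$ and every generic orbit.
\end{ex}

\begin{ex}\label{ex:dml}
Let $g$ be a $d$-polarized endomorphism of $\P^M_\Q$, and let $Z\subset\P^M_\Q$ be a proper closed subset containing no totally periodic subvariety. On $\P^M\times\P^1$ put
\[
f(z,u)=(g(z),u^d),\qquad Y=Z\times\{0\},\qquad x=(x',1/2),\qquad S=\{\infty\}.
\]
Then $Y$ contains no totally periodic subvariety, and the orbit of $x$ never meets $Y$. For small $\epsilon$ and large $n$, however, $f^n(x)\in B_\epsilon(Y)$ whenever $g^n(x')\in Z$. So if the orbit of $x$ is dense, replacing ``Zariski dense'' by ``infinite'' in Theorem~\ref{thm:crit}(ii) would prove that $O_g(x')\cap Z$ is finite. This is a case of the dynamical Mordell--Lang conjecture.
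\end{ex}

\end{document}
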